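\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Extreme amenability of $L_0$ groups]{Extreme amenability of
$L_0$ groups with values in connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that $L_0(\mu,G)$ is extremely amenable whenever $G$ is a
  connected amenable topological group and $\mu$ is a diffused
  submeasure. For arbitrary diffused submeasures, extreme amenability
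  was known for solvable $G$, by theorems of Farah and Solecki and of
  Sabok. Our result is new already for $G=SO(3)$, and it settles the
  connected case of the problem of extending those theorems to amenable
  groups. It follows from a characterization valid for all topological
  groups: $L_0(\mu,G)$ is whirly for every diffused $\mu$ if and only if
  $G$ has no proper open subgroup. The proof replaces the Borsuk--Ulam
  theorem with a dimension-free inequality for measure-preserving
  actions of product groups.
\end{abstract}

\maketitle

\section{Introduction}

By a \textit{flow} of a topological group we mean a continuous action of
the group on a nonempty compact Hausdorff space. Measures on flows are
regular Borel probability measures. The group is \textit{amenable} if
each of its flows carries an invariant measure, and \textit{extremely
amenable} if each of its flows has a fixed point. The first extremely
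amenable groups, found by Herer and Christensen \cite{HC}, were groups of
measurable functions. Such groups remain a testing ground for the two
main methods of the subject, concentration of measure and Ramsey theory
(see \cite{Pestov.book}).

We recall the construction. Let $\B$ be an algebra of subsets of a set
$X$. A \textit{submeasure} is a monotone and subadditive function
$\mu:\B\to[0,\infty)$ with $\mu(\emptyset)=0$. It is \textit{diffused} if
$X$ has finite partitions into sets of arbitrarily small submeasure. All
partitions below are finite and consist of members of $\B$. For a
topological group $G$, the group $L_0(\mu,G)$ consists of the functions
$X\to G$ that are constant on the cells of some partition. Multiplication
is pointwise, and the sets
$$N(V,\varepsilon)=\{h\in L_0(\mu,G):
\mu(\{x\in X:h(x)\notin V\})<\varepsilon\},$$
where $V$ is a neighbourhood of the identity $e\in G$ and
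$\varepsilon>0$, form a base at the identity. The construction goes back
to Hartman and Mycielski \cite{HM}. Some authors pass to the completion,
which has the same flows.

The group $L_0(\mu,G)$ is known to be extremely amenable when
\begin{itemize}
\item $G=\R$ and $\mu$ is \textit{pathological}, i.e.\ dominates no
  nonzero finitely additive measure (Herer and Christensen \cite{HC}),
\item $G$ is amenable and $\mu$ is a diffused measure (Glasner
  \cite{Glasner} and Furstenberg and Weiss for the circle, Pestov
  \cite{Pestov.Ramsey}, Pestov and Schneider \cite{PS}),
\item $G$ is amenable and $\mu$ is diffused and \textit{non-elliptic}, a
  quantitative covering condition satisfied by measures and by
  pathological submeasures (Schneider and Solecki \cite{SS}),
\item $G$ is solvable and $\mu$ is any diffused submeasure (Farah and
  Solecki \cite{FS} for compact $G$, Sabok \cite{Sabok} in general).
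\end{itemize}
Only the last item covers all diffused submeasures. Its proofs apply the
Borsuk--Ulam theorem to cyclic groups and then climb the derived series,
so they stop at solvable groups. Concentration of measure is not limited
in this way, but it fails for some diffused submeasures \cite{FS,SS}.
The problem of extending the last item to amenable groups is raised in
the introduction of \cite{PS}, with reference to the open questions in
\cite{FS}. We solve it for connected groups.

\begin{theorem}\label{main}
  Let $G$ be a connected amenable topological group. Then $L_0(\mu,G)$ is
  extremely amenable for every diffused submeasure $\mu$.
\end{theorem}

No local compactness or metrizability is assumed. To our knowledge the
theorem is new even for $SO(3)$ and for $U(n)$, $n\geq2$. Amenability
cannot be omitted: if $\mu$ is diffused and not pathological, and $G$ is
not amenable, then $L_0(\mu,G)$ is not amenable \cite{SS}.

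Theorem \ref{main} comes from a statement about invariant measures in
which $G$ is arbitrary. Write $G^\circ$ for the intersection of all open
subgroups of $G$. It is a closed normal subgroup containing the connected
component of the identity.

\begin{theorem}\label{support}
  Let $G$ be a topological group, let $\mu$ be a diffused submeasure and
  let $m$ be an invariant measure on a flow of $L_0(\mu,G)$. Then every
  point of $\supp m$ is fixed by $L_0(\mu,G^\circ)$.
\end{theorem}

The subgroup $G^\circ$ is the largest one for which this holds.

\begin{theorem}\label{sharp}
  There is a diffused submeasure $\mu_0$ with the following property. For
  every topological group $G$ and every $g\in G\setminus G^\circ$, some
  flow of $L_0(\mu_0,G)$ carries an invariant measure whose support
  contains a point moved by the constant function $g$.
\end{theorem}

A topological group is \textit{whirly} if the support of every invariant
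measure on each of its flows consists of fixed points. This notion
originates in the work of Glasner, Tsirelson and Weiss \cite{GTW}. A
whirly amenable group is extremely amenable, and it is in this way that
we obtain Theorem \ref{main} (compare \cite{Pestov.whirly}). Whirliness
of $L_0(\mu,G)$ was known for non-elliptic $\mu$, see \cite{SS,SS2} and
H\"oll and Schneider \cite{HS}. Theorems \ref{support} and \ref{sharp}
determine when it holds for all diffused $\mu$.

\begin{corollary}\label{whirly}
  For a topological group $G$ the following conditions are equivalent:
  \begin{itemize}
  \item $G$ has no proper open subgroup,
  \item $L_0(\mu,G)$ is whirly for every diffused submeasure $\mu$,
  \item $L_0(\mu_0,G)$ is whirly.
  \end{itemize}
\end{corollary}

For $G=\R$ this strengthens Sabok's theorem on $L_0(\mu,\R)$, and proves
it without algebraic topology. For $G=\Z$ it shows that no such
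strengthening is possible. The two results combine as follows.

\begin{corollary}\label{quotient}
  Let $G$ be an amenable topological group and let $\mu$ be diffused.
  Then $L_0(\mu,G)$ is extremely amenable if and only if
  $L_0(\mu,G/G^\circ)$ is. In particular, $L_0(\mu,G)$ is extremely
  amenable whenever $G/G^\circ$ is solvable.
\end{corollary}

If the $L_0$ construction is applied twice, amenability alone suffices.

\begin{corollary}\label{twice}
  If $G$ is an amenable topological group and $\mu,\nu$ are diffused
  submeasures, then $L_0(\mu,L_0(\nu,G))$ is whirly and extremely
  amenable.
\end{corollary}

Farah and Solecki \cite{FS} showed that $L_0(\mu,K)$ need not be a L\'evy
group when $K$ is compact. For connected $K$, in contrast, concentration
always holds. Given a partition $\P$, let $\lambda_\P$ be the Haar measure
of the subgroup $K^\P$ of $L_0(\mu,K)$.

\begin{corollary}\label{levy}
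  Let $K$ be a compact connected group and let $\mu$ be diffused. For
  every neighbourhood $U$ of the identity in $L_0(\mu,K)$ and every
  $\delta>0$ there is $\gamma>0$ with the following property. If all
  cells of $\P$ have submeasure less than $\gamma$, and
  $A,B\subseteq K^\P$ are Borel sets with $B\cap UA=\emptyset$, then
  $\lambda_\P(A)\lambda_\P(B)\leq\delta$.
\end{corollary}

We prove nothing new about extreme amenability for discrete $G$. In
particular, we do not know whether $L_0(\mu,A_5)$ is extremely amenable
for every diffused $\mu$. By Corollary \ref{quotient}, finite
non-solvable groups are all that is left of the problem for compact Lie
groups.

The proof of Theorem \ref{support} uses two kinds of small elements of
$L_0(\mu,G)$. A step function is small if it is close to $e$ on every
cell of a fine partition, and also if it is arbitrary on a few cells and
trivial on the rest. Take a continuous function on a flow. After a
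smoothing, elements of the first kind bound the \emph{sum} of the
$L^1$-influences of the cells on this function, independently of the
number of cells. Elements of the second kind make \emph{each} influence
uniformly small. The product of these two bounds controls the
displacement of the function in $L^2$.

The idea that these two kinds of perturbation together give
dimension-free estimates comes from the theory of product measures
satisfying a Poincar\'e inequality, see Gromov and Milman \cite{GM},
Talagrand \cite{Talagrand} and Bobkov and Ledoux \cite{BL}. Our smoothing
is an infimum convolution, a device used in that theory by Maurey
\cite{Maurey}, and Lemma \ref{commuting} is in the spirit of the
Efron--Stein inequality \cite{ES}. Unlike those results, our estimate
concerns an arbitrary invariant measure and needs neither a product
measure nor a spectral gap. This is what allows us to treat noncompact
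groups.

In Section \ref{sec:measures} we derive Theorem \ref{main} and
Corollaries \ref{quotient} and \ref{twice} from Theorem \ref{support}.
Section \ref{sec:smoothing} constructs the smoothing. Section
\ref{sec:bounds} contains the main estimate and the proofs of Theorem
\ref{support} and Corollary \ref{levy}. Theorem \ref{sharp} is proved in
Section \ref{sec:open}.

\section{Extreme amenability and invariant measures}\label{sec:measures}

For $g\in G$ and $A\in\B$, let $g_A\in L_0(\mu,G)$ be equal to $g$ on $A$
and to $e$ elsewhere. The map $g\mapsto g_A$ is a continuous
homomorphism. The images corresponding to disjoint sets commute, and the
elements $g_A$ generate $L_0(\mu,G)$. We begin with a well-known fact.

\begin{lemma}\label{amenable}
  If $G$ is amenable, then so is $L_0(\mu,G)$.
\end{lemma}
\begin{proof}
  An amenable group has a fixed point in every continuous affine action
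  on a nonempty compact convex subset of a locally convex space. Let $M$
  be a flow of $L_0(\mu,G)$ and let $\P=\{A_1,\ldots,A_n\}$ be a
  partition. Let $C_0$ be the set of measures on $M$, with the weak$^*$
  topology. Let $C_i$ consist of those members of $C_{i-1}$ that are
  invariant under all $g_{A_i}$, $g\in G$. By commutativity these elements
  preserve $C_{i-1}$, so by induction each $C_i$ is nonempty, compact and
  convex. Hence the set of $G^\P$-invariant measures is nonempty and
  compact. It decreases as $\P$ is refined, so some measure is invariant
  under all the groups $G^\P$. Their union is $L_0(\mu,G)$.
\end{proof}

In the rest of this section we assume Theorem \ref{support}.

\begin{proof}[Proof of Theorem \ref{main}]
  A flow of $L_0(\mu,G)$ carries an invariant measure by Lemma
  \ref{amenable}. Since $G$ is connected, $G^\circ=G$, so every point in
  the support of this measure is fixed.
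\end{proof}

\begin{proof}[Proof of Corollary \ref{quotient}]
  The quotient map $q:G\to G/G^\circ$ induces a continuous surjective
  homomorphism $L_0(\mu,G)\to L_0(\mu,G/G^\circ)$ with kernel
  $L_0(\mu,G^\circ)$. It maps $N(V,\varepsilon)$ onto
  $N(q(V),\varepsilon)$, so it is open. Extreme amenability passes to
  continuous homomorphic images, which gives one implication.

  For the other, take a flow of $L_0(\mu,G)$ and an invariant measure $m$
  on it. By Theorem \ref{support}, the kernel acts trivially on the
  subflow $\supp m$. Therefore $\supp m$ is a flow of
  $L_0(\mu,G/G^\circ)$, and it has a fixed point if that group is
  extremely amenable. The last assertion follows since $L_0(\mu,Q)$ is
  extremely amenable for every solvable topological group $Q$ and every
  diffused $\mu$ \cite[Theorem 1 and the remark following it]{Sabok}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twice}]
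  The group $L_0(\nu,G)$ is amenable by Lemma \ref{amenable}. For each
  $\varepsilon>0$ it is generated by the elements $g_A$ with
  $\nu(A)<\varepsilon$. These lie in $N(V,\varepsilon)$ for every $V$, so
  $L_0(\nu,G)$ has no proper open subgroup. Now apply Theorem
  \ref{support} and Lemma \ref{amenable} to $L_0(\nu,G)$ in place of $G$.
\end{proof}

\section{Smoothing}\label{sec:smoothing}

Throughout this section, $\Gamma$ is a group generated by a finite set
$S$ with $e\in S=S^{-1}$, and $n,k$ are positive integers. We write $S^r$
for the set of products of $r$ elements of $S$. The group $\Gamma^n$ acts
by measure-preserving transformations on a probability space $(M,m)$. For
$a\in\Gamma$, let $a^{(i)}\in\Gamma^n$ have $a$ in the $i$-th coordinate
and $e$ in the others.

\begin{definition}
  A measurable function $\varphi:M\to[0,1]$ is
  \textit{$(k,\eta)$-stable} if
  $$|\varphi(hx)-\varphi(x)|\leq\eta$$
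  for every $x\in M$ and every $h\in\Gamma^n$ such that $h_i\notin S^2$
  for fewer than $k$ indices $i$.
\end{definition}

The point of the next lemma is that the bound in (iii) depends neither on
$n$ nor on $k$.

\begin{lemma}\label{smoothing}
  If $\varphi$ is $(k,\eta)$-stable, then there is a measurable function
  $\psi:M\to[0,1]$ such that
  \begin{itemize}
  \item[(i)] $0\leq\varphi(x)-\psi(x)\leq\eta$ for all $x\in M$,
  \item[(ii)] $|\psi(a^{(i)}x)-\psi(x)|\leq 1/k$ for all $x\in M$,
    $a\in\Gamma$ and $i\leq n$,
  \item[(iii)] $\displaystyle\sum_{i=1}^n\max_{s\in S}
    \|\psi\circ s^{(i)}-\psi\|_1\leq |S|+2$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Define a norm on $\R^n$ by
  $$\rho(c)=\frac1k\max\Big\{\sum_{i\in I}|c_i|:
  I\subseteq\{1,\ldots,n\},\ |I|\leq k\Big\}.$$
  It is nondecreasing in each $|c_i|$, and $\rho(c)\leq\max_i|c_i|$.

  Let $\Delta$ be the set of finitely supported probability measures on
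  $\Gamma$. For $p,q\in\Delta$ put
  $\|p-q\|=\sup_{E\subseteq\Gamma}|p(E)-q(E)|$, which is at most $1$. For
  $a\in\Gamma$ define $pa\in\Delta$ by $(pa)(E)=p(Ea^{-1})$. Given
  $p=(p_1,\ldots,p_n)\in\Delta^n$ and $x\in M$, let
  $$\Psi(p,x)=\inf_{h\in\Gamma^n}\Big(\varphi(hx)+
  \rho\big(p_1(\Gamma\setminus Sh_1),\ldots,
  p_n(\Gamma\setminus Sh_n)\big)\Big).$$
  This function is nonnegative. It is measurable in $x$, because
  $\Gamma^n$ is countable. Substituting $h'=ha$ in the infimum gives
  \begin{equation}\label{equivariant}
    \Psi(p,ax)=\Psi\big((p_1a_1,\ldots,p_na_n),x\big)
    \qquad\text{for }a\in\Gamma^n,
  \end{equation}
  and the triangle inequality for $\rho$ gives
  \begin{equation}\label{lipschitz}
    |\Psi(p,x)-\Psi(q,x)|\leq
    \rho\big(\|p_1-q_1\|,\ldots,\|p_n-q_n\|\big).
  \end{equation}
  Moreover, if every $p_i$ is supported in $S$, then
  \begin{equation}\label{close}
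    \varphi(x)-\eta\leq\Psi(p,x)\leq\varphi(x).
  \end{equation}
  The upper bound is obtained by taking $h$ to be the identity. For the
  lower bound, consider any $h\in\Gamma^n$. If $h_i\notin S^2$, then
  $Sh_i$ is disjoint from $S$, so $p_i(\Gamma\setminus Sh_i)=1$. If there
  are at least $k$ such indices, the term involving $\rho$ equals $1$,
  which is at least $\varphi(x)$. If there are fewer, then
  $\varphi(hx)\geq\varphi(x)-\eta$ by stability.

  For $s\in S$ and $t\in[0,1]$ put $p_{s,t}=(1-t)\delta_e+t\delta_s$, and
  note that $\|p_{s,t}-p_{s,t'}\|\leq|t-t'|$. Choose $s_1,\ldots,s_n$
  uniformly from $S$ and $t_1,\ldots,t_n$ uniformly from $[0,1]$, all
  independently. Write $\E$ for the expectation over these choices and
  $\mathbf p=(p_{s_1,t_1},\ldots,p_{s_n,t_n})$. We set
  $$\psi(x)=\E\,\Psi(\mathbf p,x).$$
  By (\ref{lipschitz}), the integrand is continuous in $(t_1,\ldots,t_n)$.
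  Hence it is jointly measurable, and $\psi$ is measurable. Property (i)
  follows from (\ref{close}). By (\ref{equivariant}), replacing $x$ with
  $a^{(i)}x$ amounts to changing only the $i$-th entry of $\mathbf p$. So
  (ii) follows from (\ref{lipschitz}).

  We turn to (iii). Let $\psi_{i,s,t}(x)$ be the expectation of
  $\Psi(\mathbf p,x)$ when the $i$-th entry of $\mathbf p$ is held fixed
  at $p_{s,t}$. The function $\psi_i=\psi_{i,s,0}$ does not depend on $s$.
  By the definition of $\psi$ and by (\ref{equivariant}),
  \begin{equation}\label{edges}
    \psi=\frac1{|S|}\sum_{s\in S}\int_0^1\psi_{i,s,t}\,dt
    \qquad\text{and}\qquad
    \psi_i\circ s^{(i)}=\psi_{i,s,1}.
  \end{equation}
  Put
  $$D_i(x)=\frac1{|S|}\sum_{s\in S}\ \sup_{0\leq t\leq1}
  |\psi_{i,s,t}(x)-\psi_i(x)|.$$
  The supremum may be taken over rational $t$, so $D_i$ is measurable.

  \begin{claim}
    $\sum_{i=1}^nD_i(x)\leq1$ for every $x\in M$.
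  \end{claim}
  \begin{proof}
    Fix $x$. For fixed $s_1,\ldots,s_n$, consider
    $u(t_1,\ldots,t_n)=\Psi(\mathbf p,x)$. By (\ref{lipschitz}), the
    function $u$ is $1$-Lipschitz for the maximum norm on $[0,1]^n$. By
    Rademacher's theorem it is differentiable almost everywhere.
    Differentiating in the direction given by the signs of the partial
    derivatives, we get $\sum_i|\partial_iu|\leq1$ almost everywhere.

    With the other variables fixed, the oscillation of $u$ in $t_i$ is at
    most $\int_0^1|\partial_iu|\,dt_i$. Averaging over the pairs
    $(s_j,t_j)$ with $j\neq i$ yields
    $$\sup_{0\leq t\leq1}|\psi_{i,s,t}(x)-\psi_i(x)|
    \leq\E\big(|\partial_iu|\ \big|\ s_i=s\big).$$
    Averaging over $s$ gives $D_i(x)\leq\E|\partial_iu|$, and summing over
    $i$ proves the Claim.
  \end{proof}

  By (\ref{edges}) we have $|\psi-\psi_i|\leq D_i$ and
  $|\psi_i\circ s^{(i)}-\psi_i|\leq|S|D_i$ for each $s\in S$. Since
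  $s^{(i)}$ preserves $m$, it follows that
  $$\|\psi\circ s^{(i)}-\psi\|_1
  \leq2\|\psi-\psi_i\|_1+\|\psi_i\circ s^{(i)}-\psi_i\|_1
  \leq(|S|+2)\int D_i\,dm.$$
  Together with the Claim, this gives (iii).
\end{proof}

\section{Bounds on displacement}\label{sec:bounds}

The next lemma multiplies a bound on each influence by a bound on their
sum.

\begin{lemma}\label{commuting}
  Let $T_1,\ldots,T_n$ be commuting invertible measure-preserving
  transformations of a probability space $(M,m)$. Let $\psi:M\to\R$ be a
  bounded measurable function with $|\psi(T_i^jx)-\psi(x)|\leq\theta$ for
  all $x\in M$, $i\leq n$ and $j\in\Z$. Then
  $$\|\psi\circ T_1\cdots T_n-\psi\|_2^2\leq
  2\theta\sum_{i=1}^n\|\psi\circ T_i-\psi\|_1.$$
\end{lemma}
\begin{proof}
  Let $u_0=\psi$ and $u_i=u_{i-1}\circ T_i$. Since the transformations
  commute,
  $u_i-u_{i-1}=(\psi\circ T_i-\psi)\circ T_1\cdots T_{i-1}$. Hence
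  $\|u_i-u_{i-1}\|_1=\|\psi\circ T_i-\psi\|_1$.

  The function $v_i=\sup_{j\in\Z}\psi\circ T_i^j$ is $T_i$-invariant and
  satisfies $|\psi-v_i|\leq\theta$. By invariance,
  $\int u_iv_i\,dm=\int u_{i-1}v_i\,dm$. As $\|u_n\|_2=\|\psi\|_2$, we
  obtain
  \begin{align*}
    \tfrac12\|u_n-\psi\|_2^2
    &=\int(u_0-u_n)\psi\,dm\\
    &=\sum_{i=1}^n\int(u_{i-1}-u_i)(\psi-v_i)\,dm
    \leq\theta\sum_{i=1}^n\|u_i-u_{i-1}\|_1.\qedhere
  \end{align*}
\end{proof}

We can now prove the main estimate, in the setting of Section
\ref{sec:smoothing}.

\begin{theorem}\label{estimate}
  Let $\varphi$ be $(k,\eta)$-stable and let $g\in\Gamma^n$ satisfy
  $g_i\in S^r$ for all $i$. Then
  $$\|\varphi\circ g-\varphi\|_2\leq\eta+\sqrt{\frac{2r(|S|+2)}{k}}.$$
\end{theorem}
\begin{proof}
  Take $\psi$ from Lemma \ref{smoothing} and let $T_i=g_i^{(i)}$. These
  transformations commute and their product is $g$. Write $g_i$ as a
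  product of $r$ elements of $S$. The triangle inequality and the
  invariance of $m$ give
  $$\|\psi\circ T_i-\psi\|_1\leq
  r\max_{s\in S}\|\psi\circ s^{(i)}-\psi\|_1.$$
  By (iii), the sum of the left-hand sides is at most $r(|S|+2)$. By (ii),
  Lemma \ref{commuting} applies with $\theta=1/k$, so
  $$\|\psi\circ g-\psi\|_2^2\leq 2r(|S|+2)/k.$$
  Finally, $\varphi-\psi$ takes values in $[0,\eta]$ by (i). Thus
  $\varphi\circ g-\varphi$ and $\psi\circ g-\psi$ differ by at most $\eta$
  at every point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{support}]
  Let $M$ be the flow, and fix $g\in G^\circ$ and a nonempty $B\in\B$. It
  is enough to show that
  \begin{equation}\label{goal}
    \|\varphi\circ g_B-\varphi\|_2=0
  \end{equation}
  for every continuous $\varphi:M\to[0,1]$. Indeed, by continuity
  $\varphi(g_Bx)=\varphi(x)$ then holds for all $x\in\supp m$. Such
  functions $\varphi$ separate points, and the elements $g_B$ generate
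  $L_0(\mu,G^\circ)$.

  Let $\eta>0$. Since $M$ is compact and the action is continuous, there
  are $V$ and $\varepsilon$ such that
  \begin{equation}\label{uniform}
    |\varphi(hx)-\varphi(x)|\leq\eta\qquad
    \text{for all }h\in N(V,\varepsilon)\text{ and }x\in M.
  \end{equation}
  Choose a symmetric open neighbourhood $W$ of $e$ with $W^2\subseteq V$.
  The subgroup generated by $W$ is open, so it contains $g$. Hence there
  are a finite set $S\subseteq W$ with $e\in S=S^{-1}$ and an integer $r$
  such that $g\in S^r$. Let $\Gamma$ be the group generated by $S$.

  Now let $k$ be any positive integer; note that $S$ and $r$ do not depend
  on it. As $\mu$ is diffused, $B$ splits into sets $A_1,\ldots,A_n\in\B$
  of submeasure less than $\varepsilon/k$. Let $\Gamma^n$ act on $(M,m)$
  through the homomorphism
  $$h\mapsto\hat h=(h_1)_{A_1}\cdots(h_n)_{A_n}.$$
  Suppose that $h_i\notin S^2$ for fewer than $k$ indices. Since
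  $S^2\subseteq V$, the function $\hat h$ takes values in $V$ outside a
  union of fewer than $k$ of the sets $A_i$. So
  $\hat h\in N(V,\varepsilon)$. By (\ref{uniform}), this shows that
  $\varphi$ is $(k,\eta)$-stable. Theorem \ref{estimate}, applied to
  $(g,\ldots,g)$, gives
  $$\|\varphi\circ g_B-\varphi\|_2\leq\eta+\sqrt{2r(|S|+2)/k}.$$
  Letting first $k\to\infty$ and then $\eta\to0$ proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{levy}]
  Take a continuous right-invariant pseudometric $d$ on $L_0(\mu,K)$ such
  that $d(h,e)<1$ implies $h\in U$. Let $\eta=\sqrt\delta/3$, and choose
  $V,\varepsilon$ with $d(h,e)\leq\eta$ for $h\in N(V,\varepsilon)$. Let
  $W$ be a symmetric open neighbourhood of $e$ with $W^2\subseteq V$. By
  compactness, $K=WF$ for a finite set $F$. By connectedness,
  $F\subseteq S^r$ for some $r$ and some finite $S\subseteq W$ with
  $e\in S=S^{-1}$. Choose $k$ with $2r(|S|+2)/k\leq\eta^2$, and put
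  $\gamma=\varepsilon/k$.

  Let $\P$, $A$ and $B$ be as in the statement, with $A\neq\emptyset$. The
  continuous function $\varphi(x)=\min(1,d(x,A))$ on $K^\P$ equals $0$ on
  $A$ and $1$ on $B$, and $|\varphi(hx)-\varphi(x)|\leq d(h,e)$. As in the
  preceding proof, $\varphi$ is $(k,\eta)$-stable for the action of
  $\langle S\rangle^\P$ on $(K^\P,\lambda_\P)$ by left translations.

  Every $h\in K^\P$ can be written as $wg$, where $w$ has values in $W$ and
  $g$ has values in $S^r$. We have $d(w,e)\leq\eta$, so Theorem
  \ref{estimate} gives $\|\varphi\circ h-\varphi\|_2\leq3\eta$. Squaring
  and integrating over $h$, we obtain
  \[
    \lambda_\P(A)\lambda_\P(B)\leq
    \iint(\varphi(y)-\varphi(x))^2\,d\lambda_\P(x)\,d\lambda_\P(y)
    \leq9\eta^2=\delta.\qedhere
  \]
\end{proof}

\section{Open subgroups}\label{sec:open}

Here we prove Theorem \ref{sharp}, which together with Theorem
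\ref{support} gives Corollary \ref{whirly}. The construction is an
iterated majority vote. It is modelled on the examples of submeasures
without concentration in \cite{FS} and \cite{SS}.

Let $b=200$, let $X=\{1,\ldots,b\}^\N$ and let $\B$ be the algebra of
clopen subsets of $X$. For a finite word $w$ of length $|w|$, let $[w]$ be
the set of sequences extending $w$. Define
$$\mu_0(A)=\inf\Big\{\sum_{j=1}^l2^{-|w_j|}:
l\geq0,\ A\subseteq[w_1]\cup\ldots\cup[w_l]\Big\}.$$
This is a submeasure, and it is diffused since $\mu_0([w])\leq2^{-|w|}$.

Define $\Phi:[-1,1]^b\to[-1,1]$ by
$$\Phi(y_1,\ldots,y_b)=\max\Big(-1,\min\Big(1,
\frac{y_1+\ldots+y_b}2\Big)\Big).$$
Suppose that $\sigma:X\to\{-1,1\}$ is constant on $[w]$ for every word $w$
of length $j$. Label each such word with the value of $\sigma$ on $[w]$.
Label each shorter word with the value of $\Phi$ at the labels of its $b$
immediate successors. Let $f(\sigma)$ be the label of the empty word.
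Since $\Phi(y,\ldots,y)=y$ for $y=\pm1$, it does not depend on the choice
of $j$.

\begin{lemma}\label{majority}
  The function $f$ has the following properties.
  \begin{itemize}
  \item[(i)] $|f(\sigma)-f(\sigma')|\leq
    2\mu_0(\{x\in X:\sigma(x)\neq\sigma'(x)\})$.
  \item[(ii)] If the values of $\sigma$ on the sets $[w]$ with $|w|=j$ are
    independent uniform signs, then each of the events $f(\sigma)=1$ and
    $f(\sigma)=-1$ has probability at least $1/8$.
  \end{itemize}
\end{lemma}
\begin{proof}
  (i) A change of $\sigma$ inside $[w]$ changes the label of $w$ by at most
  $2$, and does not affect the labels of words incomparable with $w$. As
  $\Phi$ is $\frac12$-Lipschitz in each variable, $f(\sigma)$ changes by at
  most $2\cdot2^{-|w|}$. Given a cover of the set where
  $\sigma\neq\sigma'$, pass from $\sigma$ to $\sigma'$ on one member of the
  cover at a time.

  (ii) We show, by downward induction on the length, that every label is a
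  symmetric random variable which has absolute value $1$ with probability
  at least $1/4$. This is clear for words of length $j$. The labels
  $Y_1,\ldots,Y_b$ of the immediate successors of a word are independent
  and identically distributed. Assume that they have the stated property.
  Let $Z=Y_1+\ldots+Y_b$ and $v=\E Z^2$. Then $v\geq b/4=50$ and
  $\E Z^4\leq v+3v^2$. By the Paley--Zygmund inequality,
  $$\Pr(Z^2>4)\geq\frac{(v-4)^2}{v+3v^2}
  =\frac{(1-4/v)^2}{3+1/v}>\frac14.$$
  The label $\Phi(Y_1,\ldots,Y_b)$ is symmetric, and it has absolute value
  $1$ when $Z^2>4$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
  Choose an open subgroup $O$ of $G$ with $g\notin O$. Write
  $H=L_0(\mu_0,G)$, and identify elements of $G$ with constant functions.
  The formula
  $$d(h,h')=\mu_0(\{x\in X:h(x)O\neq h'(x)O\})$$
  defines a left-invariant pseudometric on $H$. It is continuous because
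  $O$ is open. Let $M$ be the set of functions $F:H\to[-1,1]$ that are
  $2$-Lipschitz for $d$. It is compact in the topology of pointwise
  convergence, and $H$ acts on it by $(aF)(h)=F(a^{-1}h)$. The action is
  continuous, since
  $$|(a'F')(h)-(aF)(h)|\leq
  2d(a'^{-1}h,a^{-1}h)+|F'(a^{-1}h)-F(a^{-1}h)|.$$

  Fix $j$. Let $\xi=(\xi_{w,c})$ be a family of independent uniform signs,
  indexed by the words $w$ of length $j$ and the cosets $c\in G/O$. For
  $h\in H$ put
  $$\sigma_h(x)=\xi_{w,\,h(x)O}\quad\text{for }x\in[w],
  \qquad F_\xi(h)=f(\sigma_h).$$
  By Lemma \ref{majority}(i), $F_\xi\in M$. Each value $F_\xi(h)$ depends
  on finitely many of the signs, so the map $\xi\mapsto F_\xi$ is
  continuous. Let $m_j$ be the image under this map of the Haar measure on
  the compact group of all such families $\xi$.

  Let $H_j$ be the subgroup of functions that are constant on each $[w]$
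  with $|w|=j$. If $a\in H_j$ has value $a_w$ on $[w]$, then
  $aF_\xi=F_{\xi'}$, where $\xi'_{w,c}=\xi_{w,a_w^{-1}c}$. Hence $m_j$ is
  $H_j$-invariant. The groups $H_j$ increase and their union is $H$, so a
  weak$^*$ cluster point $m$ of the sequence $(m_j)$ is $H$-invariant.

  Consider the closed set
  $$C=\{F\in M:F(e)=1\text{ and }F(g)=-1\}.$$
  As $gO\neq O$, the variables $F_\xi(e)$ and $F_\xi(g)$ depend on disjoint
  sets of signs and are therefore independent. By Lemma
  \ref{majority}(ii), $m_j(C)\geq1/64$ for all $j$. Since $C$ is closed,
  $m(C)\geq1/64$, so there is $F\in C\cap\supp m$. For this point we have
  $(gF)(g)=F(e)\neq F(g)$, and so $gF\neq F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} S.~Bobkov and M.~Ledoux, \emph{Poincar\'e's inequalities and
Talagrand's concentration phenomenon for the exponential distribution},
Probab. Theory Related Fields \textbf{107} (1997), 383--400.

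\bibitem{ES} B.~Efron and C.~Stein, \emph{The jackknife estimate of
variance}, Ann. Statist. \textbf{9} (1981), 586--596.

\bibitem{FS} I.~Farah and S.~Solecki, \emph{Extreme amenability of $L_0$,
a Ramsey theorem, and L\'evy groups}, J. Funct. Anal. \textbf{255}
(2008), 471--493.

\bibitem{Glasner} E.~Glasner, \emph{On minimal actions of Polish groups},
Topology Appl. \textbf{85} (1998), 119--125.

\bibitem{GTW} E.~Glasner, B.~Tsirelson and B.~Weiss, \emph{The
automorphism group of the Gaussian measure cannot act pointwise}, Israel
J. Math. \textbf{148} (2005), 305--329.

\bibitem{GM} M.~Gromov and V.~D.~Milman, \emph{A topological application
of the isoperimetric inequality}, Amer. J. Math. \textbf{105} (1983),
843--854.

\bibitem{HM} S.~Hartman and J.~Mycielski, \emph{On the imbedding of
topological groups into connected topological groups}, Colloq. Math.
\textbf{5} (1958), 167--169.

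\bibitem{HC} W.~Herer and J.~P.~R.~Christensen, \emph{On the existence of
pathological submeasures and the construction of exotic topological
groups}, Math. Ann. \textbf{213} (1975), 203--210.

\bibitem{HS} Y.~H\"oll and F.~M.~Schneider, \emph{Whirliness beyond
amenability}, arXiv:2608.11662.

\bibitem{Maurey} B.~Maurey, \emph{Some deviation inequalities}, Geom.
Funct. Anal. \textbf{1} (1991), 188--197.

\bibitem{Pestov.Ramsey} V.~Pestov, \emph{Ramsey--Milman phenomenon,
Urysohn metric spaces, and extremely amenable groups}, Israel J. Math.
\textbf{127} (2002), 317--357.

\bibitem{Pestov.book} V.~Pestov, \emph{Dynamics of infinite-dimensional
groups}, University Lecture Series 40, Amer. Math. Soc., 2006.

\bibitem{Pestov.whirly} V.~Pestov, \emph{Concentration of measure and
whirly actions of Polish groups}, Adv. Stud. Pure Math. \textbf{57}
(2010), 383--403.

\bibitem{PS} V.~Pestov and F.~M.~Schneider, \emph{On amenability and
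groups of measurable maps}, J. Funct. Anal. \textbf{273} (2017),
3859--3874.

\bibitem{Sabok} M.~Sabok, \emph{Extreme amenability of abelian $L_0$
groups}, J. Funct. Anal. \textbf{263} (2012), 2978--2992;
arXiv:1201.0691.

\bibitem{SS} F.~M.~Schneider and S.~Solecki, \emph{Concentration of
measure, classification of submeasures, and dynamics of $L_0$}, J. Funct.
Anal. \textbf{280} (2021), 108890.

\bibitem{SS2} F.~M.~Schneider and S.~Solecki, \emph{Groups without unitary
representations, submeasures, and the escape property},
arXiv:2402.11388.

\bibitem{Talagrand} M.~Talagrand, \emph{A new isoperimetric inequality and
the concentration of measure phenomenon}, Geometric aspects of functional
analysis (1989--90), Lecture Notes in Math. 1469, Springer, 1991,
94--124.

\end{thebibliography}

\end{document}
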